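\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}\def\P{{\mathbb P}}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}\def\Id{{\rm Id}}
\def\K{{\mathsf K}}\def\A{{\mathcal A}}\def\J{{\mathcal J}}\def\W{{\mathcal W}}
\def\ha{{\widehat\alpha}}

\title{Strong approximation for the real zeros of Weyl polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N_n$ be the number of real zeros of $\sum_{k\le n}\xi_kx^k/\sqrt{k!}$, where the $\xi_k$ are iid with mean zero and variance one. We couple the whole sequence $(N_n)$ to one Brownian motion with almost sure error $O(\log n)$. The coupling extends to the zeros in all intervals at once, and for this statement the order $\log n$ is best possible. If the fourth moment is finite, then $N_n=\frac2\pi\sqrt n+\sqrt{2K}\,B(\sqrt n)+O(\log n)$ almost surely, with a universal constant $K$.
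\end{abstract}
\maketitle

\section{Introduction}
A random polynomial is a sum $\sum_{k=0}^nc_k\xi_kx^k$ with deterministic weights $c_k$ and random coefficients $\xi_k$. Throughout, $\xi_0,\xi_1,\dots$ are iid real random variables with
$$\E\xi_0=0,\qquad \E\xi_0^2=1 .$$
For $c_k=1$ and Gaussian coefficients, Kac \cite{Kac} found that the mean number of real zeros is asymptotic to $\frac2\pi\log n$. Maslova \cite{Mas} proved a central limit theorem for these weights, which O.~Nguyen and Vu \cite{NV} extended to a class of weights of polynomial growth. Dalmao \cite{Da} treated the Gaussian Kostlan--Shub--Smale polynomials.

Our subject is the Weyl polynomial
$$P_n(x)=\sum_{k=0}^n\frac{\xi_k}{\sqrt{k!}}x^k .$$
Let $N_n(I)$ be the number of its zeros in $I$, with multiplicity (zero if $P_n\equiv0$), and let $N_n=N_n(\R)$.

\begin{theorem}[Do--Vu \cite{DV}]\label{t.DV}
For Gaussian coefficients, $(N_n-\E N_n)/\sqrt{\Var N_n}$ tends in law to $N(0,1)$, and $\Var N_n\sim2K\sqrt n$. Here $K=0.18198\ldots$ is the limiting variance per unit length of the number of real zeros of the Gaussian series $P_\infty$.
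\end{theorem}

This theorem has since been improved in two directions. For Gaussian coefficients, Wang, Lu and Liu \cite{WLL} bounded the Kolmogorov distance by $O(n^{-1/4}\log n)$; see also \cite{AL} for stationary Gaussian processes. For other laws, Aguirre, H.~Nguyen and Wang \cite{ANW} showed on various intervals that the leading term of the variance is universal, while the mean has a correction that can be of order $\log n$. Aguirre and H.~Nguyen \cite{AN} then proved the central limit theorem for $N_n$ when $\xi_0$ is symmetric and subgaussian.

These limit theorems describe one degree at a time. For a random walk with exponential moments much more is true: by the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}, the entire path stays within $O(\log n)$ of a Brownian path. We prove the same for $(N_n)$, with no further assumption on the coefficients. All couplings below are constructed on an extension of the probability space.

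\begin{theorem}\label{t.all}
We have $\Var N_n\sim2K\sqrt n$. There are an increasing deterministic sequence $v_n\sim 2K\sqrt n$ and a standard Brownian motion $B$ such that
$$N_n=\E N_n+B(v_n)+O(\log n)\qquad\text{almost surely.}$$
If $\E\xi_0^4<\infty$, then $B$ can be chosen so that
$$N_n=\frac2\pi\sqrt n+\sqrt{2K}\,B(\sqrt n)+O(\log n)\qquad\text{almost surely.}$$
\end{theorem}

The classical limit theorems for Brownian motion therefore pass to $N_n$.

\begin{corollary}
The process $n^{-1/4}(N_{\lfloor nt\rfloor}-\E N_{\lfloor nt\rfloor})$ converges in law in $D[0,1]$ to $\sqrt{2K}B(\sqrt t)$. Almost surely, for either sign,
$$\limsup_{n\to\infty}\frac{\pm(N_n-\E N_n)}{n^{1/4}\sqrt{\log\log n}}=2\sqrt K .$$
\end{corollary}

Theorem~\ref{t.all} comes from a stronger statement about all intervals. Given positive definite $2\times2$ matrices $\K(s)$ and a planar Brownian motion $\mathbf B$, define a process $W$ on $\R$ by
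\begin{equation}\label{e.W}
\big(W(t),-W(-t)\big)=\int_0^t\K(s)^{1/2}\,d\mathbf B(s),\qquad t\ge0 .
\end{equation}
For an interval $I$, put $I_n=I\cap[-\sqrt n,\sqrt n]$, and let $W(I_n)$ be the increment of $W$ over $I_n$.

\begin{theorem}\label{t.int}
{\rm(i)} There are deterministic matrices $\K(s)$, tending to $K\,\Id$ as $s\to\infty$, and a process \eqref{e.W} such that almost surely
\begin{equation}\label{e.main}
\sup_I\big|N_n(I)-\E N_n(I)-W(I_n)\big|=O(\log n),
\end{equation}
where $I$ runs over all intervals of $\R$.

{\rm(ii)} The rate is optimal. There is $c>0$ such that, under every coupling of $(\xi_k)$ with this process $W$, the left side of \eqref{e.main} almost surely exceeds $c\log n$ for all large $n$.

{\rm(iii)} If $\E\xi_0^4<\infty$, then \eqref{e.main} holds with $|I_n|/\pi$ in place of $\E N_n(I)$ and with $W/\sqrt K$ a standard two-sided Brownian motion.
\end{theorem}

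After integration by parts, \eqref{e.main} approximates all linear statistics with test functions of bounded variation simultaneously. The lower bound in (ii) uses short intervals, and we do not prove it for the sequence $(N_n)$ alone. Nor do we prove that the fourth moment is necessary in (iii).

\section{A sketch of the argument and the outline of the paper}
The zeros near $\pm x$ are governed by the $\xi_k$ with $\sqrt k$ near $x$. On an interval of length $r$, discarding the coefficients at distance more than $r$ changes the zero count with probability $O(e^{-cr^2})$. Approximation by finite-range variables is an old device in this subject \cite{Cu,NV,WLL}, and the stability argument behind it is a version of the root matching in \cite{DV}. We apply it at every dyadic scale, which leads to sums of the following type.

A \emph{dyadic interval} is a set of integers $\alpha=[x,x+r)$ with $r\in\{1,2,4,\dots\}$ and $x\in r\Z_{\ge0}$. Put $\ha=[x-r,x+2r)$. Let $(\eta_i)_{i\in\Z}$ be independent random vectors. For each $\alpha$ let $D_\alpha=(D_{\alpha,j})_{j}$ be a $\Z^2$-valued sequence, supported on $\alpha$, that is a function of $(\eta_i)_{i\in\ha}$. Assume that its $\ell^1$ norm $|D_\alpha|$ satisfies
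\begin{equation}\label{e.H}
|D_\alpha|\le C_0|\alpha|^2,\qquad \P(D_\alpha\ne0)\le C_0e^{-|\alpha|^2/C_0},
\end{equation}
and put $Y_j=\sum_\alpha D_{\alpha,j}$. If $i\in\alpha$ and $j\in\alpha'$, then $D_\alpha$ and $D_{\alpha'}$ are independent unless one of the two lengths is at least $|i-j|/4$. Hence
\begin{equation}\label{e.cov}
|\Cov(Y_i,Y_j)|\lesssim e^{-c(i-j)^2},
\end{equation}
and the same holds if some of the $D_\alpha$ are omitted. Let $\K_j$ be the symmetric part of the matrix $\sum_i\Cov(Y_j,Y_i)$.

\begin{theorem}\label{t.kmt}
Assume \eqref{e.H}, and that $\K_j\ge \Id/C_0$ for $j\ge j_0$. Then there is a planar Brownian motion $\mathbf B$ such that almost surely, as $t\to\infty$,
$$\sum_{j<t}(Y_j-\E Y_j)=\int_{j_0}^t\K_{\lfloor s\rfloor}^{1/2}\,d\mathbf B(s)+O(\log t).$$
\end{theorem}

The logarithmic rate is known for independent summands \cite{KMT,Sa,Za} and for bounded functionals of stationary geometrically ergodic Markov chains \cite{MR}. Polynomial rates for stationary functions of iid variables are in \cite{BLW}. Our sequence is neither stationary nor Markov.

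To prove Theorem~\ref{t.kmt} we join the law of the sequence to a Gaussian law by an Ornstein--Uhlenbeck path and integrate a velocity field along it, as Otto--Villani \cite{OV} and Bonis \cite{Bo} do for Wasserstein distances. (Chatterjee \cite{Ch} reaches the theorem of \cite{KMT} for the simple random walk by a different use of Stein's method.) The velocity field is not unique. The main step is to choose it, through a dyadic telescoping of the cumulant generating function, so that each scale contributes $O(1)$ to a partial sum. The smoothness that this needs comes from extracting a Bernoulli part, an idea used by McDonald \cite{McD} for local limit theorems.

\subsection*{Outline of the paper}
Sections~\ref{s.stab}--\ref{s.dec} reduce the zero counts to a sum of the above type. Section~\ref{s.main} deduces Theorems~\ref{t.all} and~\ref{t.int}. Theorem~\ref{t.kmt} is proved in Sections~\ref{s.kmt}--\ref{s.flow}. Section~\ref{s.four} contains the estimate that needs four moments.

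\subsection*{Notational convention}
We write $X\lesssim Y$ or $X=O(Y)$ for $|X|\le CY$. The constants $c,C>0$ may change from line to line and may depend on the law of $\xi_0$ and on $C_0$. In almost sure statements they may be random. The dot product on $\C^d$ is bilinear.

\section{Stability of the real roots}\label{s.stab}
For a set $A$ of nonnegative integers let
$$a_k(z)=e^{-z^2/2}\frac{z^k}{\sqrt{k!}},\qquad f_A^\pm(z)=\sum_{k\in A}(\pm1)^k\xi_ka_k(z).$$
Write $f_n^\pm(z)=e^{-z^2/2}P_n(\pm z)$ for $A=[0,n]$, and $f^\pm=f^\pm_\infty$. For $x>0$ the numbers $a_k(x)^2$ are the Poisson weights of mean $x^2$. By the Chernoff bound and Stirling's formula,
\begin{equation}\label{e.basic}
\begin{gathered}
\E|f_A^\pm(z)|^2=\sum_{k\in A}|a_k(z)|^2=e^{2(\operatorname{Im}z)^2}\sum_{k\in A}a_k(|z|)^2,\\
\sum_{|\sqrt k-x|\ge u}a_k(x)^2\le2e^{-u^2},\qquad \max_ka_k(x)\lesssim x^{-1/2}.
\end{gathered}
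\end{equation}
We use freely that an analytic function and its derivatives at a point are controlled by its $L^2$ norm on the disc of radius $1/2$ about that point. Fix $c_0>0$ with $|\E e^{it\xi_0}|\le e^{-t^2/4}$ for $|t|\le c_0$.

\begin{lemma}\label{l.sb}
Let $m\ge1$ and $0<w_1\le\dots\le w_p$, with $w_{i+1}\le(1+1/m)w_i$. For any signs and any $\delta>0$,
$$\sup_v\P\Big(\Big|\sum_i\pm w_i\xi_i-v\Big|\le\delta\Big)\lesssim\frac{\delta+w_1}{(\sum w_i^2)^{1/2}}+e^{-cm}.$$
In particular, for $x\ge1$ and $x^2\le n\le\infty$,
\begin{equation}\label{e.sb}
\P(|f_n^\pm(x)|\le\delta)\lesssim\delta+e^{-c\sqrt x}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\delta\ge3w_1$. By Esseen's inequality the probability is $O(\delta\int_0^{c_0/\delta}|\chi|)$, where $\chi$ is the characteristic function of the sum. For $t\le c_0/w_p$ we have $|\chi(t)|\le\exp(-t^2\sum w_i^2/4)$. For $c_0/w_p<t\le c_0/\delta$, at least $\lfloor m\rfloor$ of the numbers $tw_i$ lie in $[c_0/3,c_0]$, so $|\chi(t)|\le e^{-cm}$.

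For \eqref{e.sb} let $x$ be large, use the weights $a_k(x)$ with $x^2-x^{3/2}\le k\le x^2$, and condition on the other terms. These weights increase with ratios $x/\sqrt k=1+O(x^{-1/2})$, the first is at most $e^{-cx}$, and their squares have sum at least $c$.
\end{proof}

\begin{lemma}\label{l.stab}
Let $x,r\ge1$ be integers, $0<\delta\le1$, and $f=f^\pm$. Outside an event of probability $O(r\delta+r\delta^{-2}e^{-c\sqrt x})$, every real analytic $g$ with $|g-f|,|g'-f'|\le\delta^4$ on $[x,x+r]$ has as many zeros as $f$ in each interval $[j,j+1)$, $x\le j<x+r$.
\end{lemma}
\begin{proof}
Take a net of $O(r\delta^{-2})$ points of $[x,x+r]$ that contains the integers and has mesh at most $\delta^2$. By \eqref{e.basic} and \eqref{e.sb}, outside an event of the stated probability, $|f''|\le1/\delta$ on $[x,x+r]$ and $|f|>3\delta^3$ on the net. Taylor's formula then gives $\max(|f|,|f'|)>\delta^4$ on $[x,x+r]$. So for $0\le\theta\le1$ the function $f+\theta(g-f)$ has only simple zeros there, and none at an integer. Its zero counts are therefore constant in $\theta$.
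\end{proof}

\section{Local estimates for $P_n$}
\begin{lemma}\label{l.loc}
{\rm(a)} For $t,p\ge1$ we have $\|\sup_{n\le\infty}N_n([-t,t])\|_{L^p}\lesssim_pt^2$.

{\rm(b)} There is $C_1$ such that for $x,r\ge1$, $x^2\le n\le\infty$ and $s\ge C_1r^2$,
$$\P\big(N_n(\pm[x-r,x+r])\ge s\big)\lesssim e^{-cs}+e^{-c\sqrt x}.$$
Moreover $\|N_n(\pm[x-1,x+1])\|_{L^p}\lesssim_p1$.
\end{lemma}
\begin{proof}
(a) The first index $\tau$ with $|\xi_\tau|\ge1/2$ has geometric tails. If $n<\tau$, then $N_n\le\tau$. Otherwise Cauchy's estimate gives a point $z_0$ on the unit circle with $|P_n(z_0)|\ge1/(2\sqrt{\tau!})$. On $|z|\le5t$ we have $|P_n|\le M:=\sum_k|\xi_k|(5t)^k/\sqrt{k!}$, and $\E M\le e^{Ct^2}$. Jensen's formula on the disc of radius $4t$ about $z_0$ gives $N_n([-t,t])\le\log_2(2M\sqrt{\tau!})$. This proves (a).

(b) The count is at most $\log_2(M/|f_n^\pm(x)|)$, where now $M=\max_{|z-x|\le2r}|f_n^\pm(z)|$. By \eqref{e.basic}, $\E M^2\le e^{Cr^2}$. Bound $\P(M\ge2^{s/2})$ by Markov's inequality and $\P(|f_n^\pm(x)|\le2^{-s/2})$ by \eqref{e.sb}. For the moments, use this tail for $s\le\sqrt x$, and use (a) with Cauchy--Schwarz on the event that the count exceeds $\sqrt x$.
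\end{proof}

Beyond $\sqrt n$ there are about $\log n$ scales, and applying Jensen's formula to each would lose a logarithm. We use Descartes' rule for iterated partial sums instead, a device that goes back to Laguerre.

\begin{lemma}\label{l.out}
There is $C$ such that $\P\big(N_n(\{|x|>\sqrt n\})>C\log n\big)\lesssim n^{-10}$.
\end{lemma}
\begin{proof}
We treat $x>\sqrt n$; the other half-line only introduces signs. With $y=\sqrt n/x\in(0,1)$,
$$P_n(x)=\frac{x^n}{\sqrt{n!}}\,g(y),\qquad g(y)=\sum_{l=0}^nb_l\xi_{n-l}y^l,\qquad b_l^2=\prod_{i<l}\Big(1-\frac in\Big).$$
Let $k>2$ be an absolute integer constant, chosen below, and write $g(y)(1-y)^{-k-1}=\sum_{l\ge0}T_ly^l$. The $k$th backward difference of $T$ is $S_l=\sum_{i\le\min(l,n)}b_i\xi_{n-i}$. Call $l$ a \emph{change} if $T_l\ne0$ and the previous nonzero term has the opposite sign. By Descartes' rule for power series \cite[Part V]{PS}, the number of zeros of $g$ in $(0,1)$ is at most the number of changes.

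If an interval $J$ contains $k+2$ changes, then $T$ and its first $k$ differences all take both signs on $J$. Consequently
\begin{equation}\label{e.osc}
|T_{\min J}|\le|J|^k\big(\max_JS-\min_JS\big).
\end{equation}
Let $n_1\in[n^{2/3},2n^{2/3})$ be a power of $2$. For $l\ge n_1$ we have $b_l\le e^{-cn^{1/3}}$. Also $|g(1)|\ge|f_n^+(\sqrt n)|$. By \eqref{e.sb}, with probability $1-O(n^{-10})$ all $S_l$ with $l\ge n_1$ have the sign of $g(1)$. Then $[n_1,\infty)$ contains at most $k+1$ changes.

\emph{One interval.} Let $\mathcal F_l=\sigma(\xi_{n-i}:0\le i\le l)$. Take $J=[j,j+\ell)\subset[0,n_1)$ and $\ell\le t\le j+1$. Given $\mathcal F_{j-t}$, the variable $T_j/b_j$ is a constant plus $\sum_{0\le i<t}w_i\xi_{n-j+i}$, where $w_i=\binom{i+k}kb_{j-i}/b_j$. For $\sqrt t\le i<t$ these weights increase with ratios $1+O_k(t^{-1/2})$, the first is $O_k(t^{k/2})$, and $w_i\ge i^k/k!$. The oscillation in \eqref{e.osc} is independent of $\mathcal F_j$ and has mean $O(b_j\sqrt\ell)$. Lemma~\ref{l.sb} gives
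$$\P(J\text{ contains }k+2\text{ changes}\mid\mathcal F_{j-t})\lesssim_k\frac{\ell^{k+1/2}+t^{k/2}}{t^{k+1/2}}\lesssim(\ell/t)^{k/2}.$$
Call a dyadic interval \emph{heavy} if it contains at least $M(k+2)$ changes, where $M=M(k)$ is a large power of $2$. Splitting a dyadic $J$ into $M$ equal parts, we get
\begin{equation}\label{e.heavy}
\P(J\text{ is heavy}\mid\mathcal F_{j-t})\le C_kM\Big(\frac{\ell}{Mt}\Big)^{k/2}\le\Big(\frac\ell{et}\Big)^{k/2}.
\end{equation}

\emph{All intervals.} The heavy intervals in $[0,n_1)$ form a rooted binary tree $\mathcal T$. The number of changes in $[0,n_1)$ is at most $M(k+2)(|\mathcal T|+1)$. Fix one of the at most $4^p$ possible trees with $p$ nodes. Go through its nodes by increasing length, and keep $J$ if its distance from $J_0=\{-1\}$ and from every node already kept is at least $|J|$. List the kept nodes from left to right as $J_1,J_2,\dots$. Put $\ell_i=|J_i|$ and $t_i=\min J_i-\max J_{i-1}$, so that $t_i\ge\max(\ell_{i-1},\ell_i)$.

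Every node of length $\ell$ lies in the $2\ell$-neighbourhood of some $J_i$, $i\ge0$, with $\ell_i\le\ell$. Add these neighbourhoods from left to right. Each adds at most $5\ell$ points. It adds at most $2t_i$ points if $t_i<\ell$, because then $\ell_{i-1}<\ell$. So the number of nodes of length $\ell$ is at most $5+5\sum_{i\ge1:\,\ell_i\le\ell}\min(1,t_i/\ell)$. Summing over dyadic $\ell$,
$$p\le C_2\Big(\log n+\sum_{i\ge1}\log(et_i/\ell_i)\Big)$$
with an absolute constant $C_2$. By successive conditioning in \eqref{e.heavy}, the probability that $\mathcal T$ is the fixed tree is at most $n^{k/2}e^{-kp/(2C_2)}$. Choose $k\ge4C_2$. Then $\P(|\mathcal T|\ge p)\lesssim n^{k/2}e^{-p/2}$, and the lemma follows.
\end{proof}

\section{A dyadic decomposition of the zero counts}\label{s.dec}
Let $\eta_i=(\xi_k:i\le\sqrt k<i+1)$. For $j\ge1$ let $X_j\in\Z^2$ record the numbers of zeros of $f^+$ and $f^-$ in $[j,j+1)$.

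Call $\alpha=[x,x+r)$ \emph{admissible} if $x\ge r^5$. The halves of an admissible interval are admissible. Each $j\ge1$ lies in a unique maximal admissible interval, whose length is comparable to $j^{1/5}$. For admissible $\alpha$ let $A=\{k:x-r\le\sqrt k<x+2r\}$, and let $X^\alpha_j$, $j\in\alpha$, record the numbers of zeros of $f_A^\pm$ in $[j,j+1)$. If the total of these numbers exceeds $2C_1r^2$, put $X^\alpha=0$ instead. Set $X_j^\alpha=0$ for $j\notin\alpha$.

Let $\mathcal G_\alpha$ be the event that, for all $j\in\alpha$ and all $n\ge(x+2r)^2$, we have $X_j^\alpha=X_j$, and $X_j$ also records the zeros of $f_n^\pm$ in $[j,j+1)$. Then
\begin{equation}\label{e.good}
\P(\mathcal G_\alpha^c)\lesssim e^{-cr^2}.
\end{equation}
Indeed, by \eqref{e.basic} the squared $L^2$ norm of $f^\pm-f_A^\pm$ on the complex $\frac12$-neighbourhood of $[x,x+r]$ has mean $O(re^{-r^2/4})$. By Doob's inequality, so does the supremum over $n\ge(x+2r)^2$ of the squared norms of $f^\pm-f_n^\pm$. Now apply Markov's inequality, Lemma~\ref{l.stab} with $\delta=e^{-r^2/40}$, and Lemma~\ref{l.loc}(b).

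For admissible $\alpha$ with halves $\alpha',\alpha''$ put $D_\alpha=X^\alpha-X^{\alpha'}-X^{\alpha''}$; if $|\alpha|=1$, put $D_\alpha=X^\alpha$. For inadmissible $\alpha$ put $D_\alpha=0$. By \eqref{e.good}, condition \eqref{e.H} holds. The sum defining $Y_j$ telescopes to $X_j^\alpha$, with $\alpha\ni j$ maximal. Hence $|Y_j|\lesssim j^{2/5}$ and, by Lemma~\ref{l.loc},
\begin{equation}\label{e.XY}
\|X_j-Y_j\|_{L^2}\lesssim e^{-cj^{2/5}} .
\end{equation}

\begin{lemma}\label{l.comp}
The variable
$$\Delta_n=\sup_{t\ge0}\Big|\big(N_n([0,t]),N_n([-t,0))\big)-\sum_{j<\min(t,\sqrt n)}Y_j\Big|$$
is $O(\log n)$ both almost surely and in $L^2$.
\end{lemma}
\begin{proof}
Let $\tau$ be the largest right endpoint of a maximal admissible $\alpha$ for which $\mathcal G_\alpha$ fails, or $1$ if there is none. By \eqref{e.good}, $\P(\tau>t)\lesssim e^{-ct^{2/5}}$. Lemma~\ref{l.loc}(a) and Cauchy--Schwarz then show that $\Xi=\sup_nN_n([-\tau,\tau])+\sum_{j<\tau}|Y_j|$ is in $L^2$.

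Let $\rho$ be a power of $2$ comparable to $C\sqrt{\log n}$, with $C$ large. By \eqref{e.good} and Lemmas~\ref{l.loc}(b) and~\ref{l.out}, with probability $1-O(n^{-9})$ two things hold: $\mathcal G_\alpha$ occurs for all admissible $\alpha$ of length $\rho$ that meet $[0,\sqrt n]$, and $N_n(\{|x|\ge\sqrt n-3\rho\})\lesssim\log n$. Work on this event.

For $\tau\le j\le\sqrt n-2\rho$, use the admissible interval of length $\rho$ containing $j$, or the maximal one if that is shorter. This shows that $Y_j$ records the zeros of $f_n^\pm$ in $[j,j+1)$ and that $|Y_j|\lesssim\rho^2$. The remaining $Y_j$ with $\tau\le j\le\sqrt n$ have sum $O(\rho^2)$. Thus $\Delta_n\lesssim\Xi+\log n$ on this event. Since always $\Delta_n\lesssim n$, both claims follow.
\end{proof}

For Gaussian coefficients $f^+$ is stationary on $\R$, with covariance $e^{-(x-y)^2/2}$ and zero density $1/\pi$. Let $\gamma(u)$ be the covariance of its zero counts in $[0,1)$ and $[u,u+1)$.

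\begin{lemma}\label{l.lim}
We have $|\gamma(u)|\lesssim e^{-cu^2}$ for $u\in\Z$, $\sum_{u\in\Z}\gamma(u)=K$, and $\K_j\to K\,\Id$.
\end{lemma}
\begin{proof}
For real $x,y$ we have $\E f^\pm(x)f^\pm(y)=e^{-(x-y)^2/2}$ and $\E f^+(x)f^-(y)=e^{-(x+y)^2/2}$. By \eqref{e.basic} the pairs of entire functions $(f^+(j+\cdot),f^-(j+\cdot))$ are tight, and the largest weight tends to zero. By Lindeberg's theorem they converge in law to two independent copies of the stationary Gaussian process. Almost surely the real zeros of the limit are simple and are not integers, so the zero counts converge in law. Lemma~\ref{l.loc}(b) and \eqref{e.XY} now give $\Cov(Y_j,Y_{j+u})\to\gamma(u)\Id$. The claims follow from \eqref{e.cov}, dominated convergence and the description of $K$ in Theorem~\ref{t.DV}.
\end{proof}

The following quantitative version is proved in Section~\ref{s.four}.

\begin{lemma}\label{l.four}
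If $\E\xi_0^4<\infty$, then $\E X_j=(\frac1\pi,\frac1\pi)+O(1/j)$. Moreover $\Cov(X_j,X_i)=\gamma(i-j)\Id+O(j^{-1+o(1)})$, uniformly for $|i-j|\le(\log j)^{2/3}$.
\end{lemma}

\section{Proof of Theorems~\ref{t.all} and~\ref{t.int} assuming Theorem~\ref{t.kmt}}\label{s.main}
\begin{proof}[Proof of Theorem~\ref{t.int}]
(i) By Lemma~\ref{l.lim}, Theorem~\ref{t.kmt} applies. Put $\K(s)=\K_{\lfloor s\rfloor}$ for $s\ge j_0$ and $\K(s)=K\,\Id$ otherwise. Lemma~\ref{l.comp} controls both the counts and their means, so \eqref{e.main} holds for the intervals $[0,t]$ and $[-t,0)$. Sums, differences and monotone limits give all intervals.

(ii) Let $h=a\log n$, with $a>0$ small. For large $n$, the interval $[1,\sqrt n]$ contains $n^{1/3}$ disjoint intervals $I$ of length $h$ with $\Var W(I)\ge Kh/2$. These increments are independent, and each is below $-\sqrt{Kh\log n/8}$ with probability at least $n^{-1/4}$. By Borel--Cantelli, almost surely for every large $n$ one of them is below this level. On the other hand $N_n(I)-\E N_n(I)\ge-\E N_n(I)\ge-Ch$ by Lemma~\ref{l.loc}(b). So the error is at least $(\sqrt{Ka/8}-Ca)\log n$, and the constant is positive for small $a$. This is B\'artfai's argument \cite{Ba} with increments of logarithmic length.

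(iii) Lemmas~\ref{l.comp} and~\ref{l.four} and \eqref{e.XY} give $\E N_n(I)=|I_n|/\pi+O(\log n)$. Lemmas~\ref{l.lim} and~\ref{l.four}, with \eqref{e.cov} and \eqref{e.XY}, give $\K_j=K\,\Id+O(j^{-1+o(1)})$. Hence the martingale $\int_0^t(\K(s)^{1/2}-\sqrt K\,\Id)\,d\mathbf B(s)$ is bounded in $L^2$, and so it is almost surely bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.all}]
The process $W(t)-W(-t)$ is continuous and Gaussian with independent increments. Its variance $v(t)\sim2Kt$ is strictly increasing, so the process equals $B(v(t))$ for a Brownian motion $B$. Take $I=\R$ and $v_n=v(\sqrt n)$ in Theorem~\ref{t.int}; in case (iii), $v(t)=2Kt$. Finally, \eqref{e.cov} and Lemma~\ref{l.comp} give $\sqrt{\Var N_n}=\sqrt{v_n}+O(\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{t.kmt} using a coupling of block sums}\label{s.kmt}
Let $A$ be a large integer constant, let $\kappa$ be an integer that is large in terms of $A$, and put
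$$R=2^\kappa,\qquad L=A\kappa .$$
Let $\J\subset[j_0,\infty)$ be an interval of integers made of $R$ consecutive \emph{blocks} $\J_1,\dots,\J_R$ of length $L$. Define
\begin{gather*}
\A=\{\alpha:\ha\subset\J,\ |\alpha|\le L/6\},\qquad Y'=\sum_{\alpha\in\A}D_\alpha,\\
U_b=\sum_{j\in\J_b}(Y_j'-\E Y_j'),\qquad \mathsf S_b=\sum_{j\in\J_b}\K_j .
\end{gather*}
Then $|U_b|\lesssim L^2$, and $U_b,U_{b'}$ are independent if $|b-b'|\ge2$. If $\alpha\notin\A$ and $\ha$ meets $\J$, then either $|\alpha|>L/6$ or $\ha$ contains an endpoint of $\J$. So \eqref{e.H} gives
\begin{equation}\label{e.omit}
\sum_{\alpha\notin\A,\ \ha\cap\J\ne\emptyset}|\alpha|\,\|D_\alpha\|_{L^2}\lesssim1 .
\end{equation}
For $u=(u_1,\dots,u_R)\in(\C^2)^R$ put $\|u\|_*=\max_b|u_1+\dots+u_b|$.

\begin{proposition}\label{p.block}
For a suitable $A$ and all large $\kappa$, the vector $U$ can be coupled with independent $\Gamma_b\sim N(0,\mathsf S_b)$ so that $\P(\|U-\Gamma\|_*>C\kappa)\lesssim1/R$. The constants do not depend on the position of $\J$.
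\end{proposition}

We first record a covering estimate.

\begin{lemma}\label{l.cover}
Let $E_\alpha$ be events determined by $(\eta_i)_{i\in\ha}$, with $\P(E_\alpha)\le C_3e^{-|\alpha|^2/C_3}$. There are $\theta,C>0$, depending only on $C_3$, such that for every $r_0\ge0$ and every interval $\Lambda$,
$$\E\exp\Big(\theta\sum_{\alpha\subset\Lambda,\ |\alpha|>r_0}|\alpha|^21_{E_\alpha}\Big)\le\exp(Ce^{-r_0}|\Lambda|).$$
\end{lemma}
\begin{proof}
Go through the $\alpha$ for which $E_\alpha$ occurs by decreasing length, and keep $\alpha$ if $\ha$ is disjoint from the enlargements of those already kept. A kept interval of length $r$ accounts only for intervals of length at most $r$ inside an interval of length $7r$. Their squared lengths have sum at most $14r^2$. Events with disjoint enlargements are independent. Summing over the possible kept families, we bound the expectation by $\prod_\alpha(1+e^{14\theta|\alpha|^2}\P(E_\alpha))$, taken over the same $\alpha$ as the sum. Choose $\theta=1/(28C_3)$.
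\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.kmt}]
Cut $[j_0,\infty)$ into consecutive intervals $\J$ as above, with $\kappa=2^s$ for $s=s_0,s_0+1,\dots$. Their vectors $U$ are independent, so we may apply Proposition~\ref{p.block} independently to each. The resulting $\Gamma_b$ have the joint law of the integrals of $\K_{\lfloor t\rfloor}^{1/2}d\mathbf B(t)$ over the blocks. We may thus construct $\mathbf B$ so that they equal these integrals.

Consider one $\J$. By \eqref{e.omit}, $\sum_{j\in\J}|Y_j-Y'_j|$ has mean $O(1)$, so it exceeds $\kappa$ with probability $O(1/\kappa)$. By Lemma~\ref{l.cover} and Gaussian tails, with probability $1-O(Re^{-L})$ both $\sum_{j\in\J_b}|Y'_j|$ and the oscillation of the Brownian integral on $\J_b$ are $O(L)$ for all $b$. The exceptional probabilities are summable in $s$. So almost surely the error accumulated up to a time $t$ in the $s$th interval is $O(\sum_{s'\le s}2^{s'})=O(\log t)$.
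\end{proof}

The next three sections prove Proposition~\ref{p.block}. There, all constants are independent of $A$, and a quantity is called \emph{negligible} if it is $O(R^Ce^{-cL})$. We choose $A$ last, so that the negligible quantities that occur are $O(1/R)$.

\section{Estimates for the Laplace transform}
Fix a block index $b$. Let $\W=\{b':|b'-b|\le2\}$, and let $\Lambda_b$ be the union of the blocks $\J_{b'}$ with $|b'-b|\le1$. We write $\nabla_b$ for the gradient in $z_b\in\C^2$, and $|z|_\infty$ for the largest modulus of a coordinate.

\begin{lemma}\label{l.lap}
There is $\varepsilon>0$ such that $\varphi(z)=\log\E e^{z\cdot U}$ is analytic for $|z|_\infty<\varepsilon$ and has the following properties there.

{\rm(a)} $\varphi(z)=\sum_b\varphi_b(z_b,z_{b+1})+O(RLe^{-L})$, where the $\varphi_b$ are analytic and $O(L)$.

{\rm(b)} Let $t$ be real and supported on $\W$, with $|t|_\infty\le\varepsilon/2$. Let $H$ be a random variable with $|H|\le1$ such that $(H,(\eta_i)_{i\notin\Lambda_b})$ is independent of $(\eta_i)_{i\in\Lambda_b}$. Then
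$$\E\big[H\,(U_b-\nabla_b\varphi(it))\,e^{it\cdot U}\big]=O(e^{-L/2}).$$
\end{lemma}
\begin{proof}
For $\alpha\in\A$ let $u_\alpha=\exp(\sum_b\sum_{j\in\J_b}z_b\cdot D_{\alpha,j})-1$, and for a family $\mathcal B\subset\A$ let $u_{\mathcal B}=\prod_{\alpha\in\mathcal B}u_\alpha$. Up to a linear centring term, $\varphi=\log\E\prod_\alpha(1+u_\alpha)$. Put $\delta=1/40$. If $\varepsilon$ is small, then for every interval $\Lambda$,
\begin{equation}\label{e.prod}
\E\prod_{\ha\subset\Lambda}\big(1+e^{6|\ha|}|u_\alpha|\big)\le e^{\delta|\Lambda|}.
\end{equation}
Indeed, a factor with $|\alpha|=r$ is at most $\exp((18r+C_0\varepsilon r^2)1_{D_\alpha\ne0})$. For a large $r_0$, Lemma~\ref{l.cover} bounds the mean of the product over $r>r_0$ by $e^{\delta|\Lambda|/2}$. The product over $r\le r_0$ is at most $e^{C(r_0)\varepsilon|\Lambda|}$.

(a) Call a family \emph{connected} if the intersection graph of its intervals $\ha$ is connected. For an interval $I\subset\J$, let $w(I)$ be the sum of $\E u_{\mathcal B}$ over the connected families with $\bigcup\ha=I$. By independence, $\E\prod(1+u_\alpha)$ is the sum of $\prod_iw(I_i)$ over all collections of disjoint intervals $I_i$. By \eqref{e.prod}, $|w(I)|\le e^{-(6-\delta)|I|}$. Therefore
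$$\sum_{I'\cap I\ne\emptyset}|w(I')|\,e^{\delta|I'|+|I'|}\le\delta|I|\qquad\text{for every }I .$$
This is the hypothesis of the Koteck\'y--Preiss theorem \cite{KP}. Its conclusion is that the sum over disjoint collections is nonzero, and that its logarithm is $\sum_{\mathcal C}\phi(\mathcal C)$, summed over connected collections $\mathcal C$ of intervals. Here $\phi(\mathcal C)$ is analytic in the weights of the members of $\mathcal C$ and vanishes when they do, and for every site $j$,
\begin{equation}\label{e.KP}
\sum_{\mathcal C:\ j\in\bigcup\mathcal C}|\phi(\mathcal C)|\exp\Big(\sum_{I\in\mathcal C}|I|\Big)\le\delta .
\end{equation}
The collections whose union is longer than $L$ contribute $O(RLe^{-L})$. Each of the others meets at most two blocks, which are consecutive. Group them by their first block and add the centring term.

(b) We deduce decay of correlations from the Schwarz lemma, in the manner of \cite{PL}. For $z$ supported on $\W$ and $|\zeta|\le e$, put
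$$T=\E\Big[H\prod_\alpha(1+\zeta^{|\ha|}u_\alpha)\Big],\qquad T_0=\E\prod_\alpha(1+\zeta^{|\ha|}u_\alpha),\qquad\omega=T_0\nabla_bT-T\nabla_bT_0 .$$
By \eqref{e.prod}, $|T|,|T_0|\le e^{6\delta L}$. By Cauchy's estimate, $|\omega|\lesssim e^{12\delta L}$ for $|z|_\infty\le\varepsilon/2$.

We claim that $\omega$ vanishes to order $L$ at $\zeta=0$. Expand $\omega$ over pairs of families $(\mathcal B,\mathcal B')$, coming from $T$ and $T_0$ respectively, and take a pair whose degree in $\zeta$ is less than $L$. The connected components of $\mathcal B\cup\mathcal B'$ whose enlargements meet $\J_b$ lie inside $\Lambda_b$. Let $\mathcal B_1,\mathcal B_1'$ be the parts of the two families in these components, and $\mathcal B_2,\mathcal B_2'$ the remaining parts. The latter do not involve $z_b$. By independence the pair contributes a power of $\zeta$ times
$$\E[Hu_{\mathcal B_2}]\,\E u_{\mathcal B_2'}\,\big(\E u_{\mathcal B_1'}\nabla_b\E u_{\mathcal B_1}-\E u_{\mathcal B_1}\nabla_b\E u_{\mathcal B_1'}\big).$$
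Exchanging $\mathcal B_1$ and $\mathcal B_1'$ is an involution that preserves the degree and reverses the sign. This proves the claim.

At $\zeta=1$ the Schwarz lemma now gives $|\omega|\lesssim e^{12\delta L-L}$, while \eqref{e.KP} gives $|T_0|\ge e^{-5\delta L}$. At $z=it$ the expectation in (b) has the same modulus as $\omega/T_0$.
\end{proof}

\section{Extraction of a Bernoulli part}
\begin{lemma}\label{l.bern}
There are constants $M\in\mathbb N$ and $\sigma>0$ such that, if $M$ divides $A$, one can construct random vectors $U^\circ$ and $\beta$, independent of each other, with the following properties.

{\rm(a)} $\P(U\ne U^\circ+\beta)$ is negligible, and $|U_b^\circ|\lesssim L^2$.

{\rm(b)} $\beta_b=\frac12(s_{b,1}q_{b,1}+s_{b,2}q_{b,2})$. The $q_{b,i}\in\Z^2$ are deterministic with $|q_{b,i}|\le M^2$, and the $s_{b,i}$ are independent sums of $\nu\le L$ independent fair signs. Moreover $\sigma^2L\,\Id\le\Cov\beta_b\le\mathsf S_b$.

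{\rm(c)} For each $b$, the pair $((U^\circ_{b'})_{b'\notin\W},(\eta_i)_{i\notin\Lambda_b})$ is independent of $(\eta_i)_{i\in\Lambda_b}$.
\end{lemma}
\begin{proof}
Let $r_0$ be a large integer and $M=r_0^3$. Cut each block into \emph{cells} of length $M$. The \emph{core} of a cell is obtained by removing $3r_0$ sites at each end. Take independent copies $\eta^+,\eta^-$ of $\eta$, and an independent fair sign $\epsilon_Q$ for each cell $Q$. Realize $\eta$ by setting $\eta_i=\eta_i^{\epsilon_Q}$ on the core of $Q$, and $\eta_i=\eta_i^+$ outside the cores.

Let $T_Q$ be the sum of all $D_{\alpha,j}$ with $|\alpha|\le r_0$ and $\ha\subset Q$. Let $\Delta_Q$ be its value for $\epsilon_Q=1$ minus its value for $\epsilon_Q=-1$. The $\Delta_Q\in\Z^2$ are independent functions of $\eta^\pm$, and $|\Delta_Q|\le CMr_0\le M^2$.

Up to $O(r_0)$ in $L^2$, the variable $T_Q$ equals $\sum_{j\in Q}Y_j$, whose covariance matrix is $\sum_{j\in Q}\K_j+O(1)$. Up to the same error it equals the part of $T_Q$ with $\ha$ inside the core, and the two values of that part are independent copies of each other. Hence for every unit vector $e$,
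$$\|e\cdot\Delta_Q\|_{L^2}\ge c\sqrt M-Cr_0\ge1,\qquad\text{so}\qquad\P(e\cdot\Delta_Q\ne0)\ge M^{-4}.$$
Since $\Delta_Q$ has at most $9M^4$ possible values, it takes some value $q_1\ne0$ with probability at least $M^{-9}$. Taking $e\perp q_1$ gives a second such value $q_2$, linearly independent of $q_1$. By pigeonhole, in block $b$ one pair $(q_{b,1},q_{b,2})$ serves at least $LM^{-10}$ cells. By Chernoff's bound, apart from a negligible probability, each of these two values is taken by at least $LM^{-19}/2$ cells of the block.

For $\alpha\in\A$ with $|\alpha|>r_0$, let $E_\alpha$ be the event that $D_\alpha\ne0$ for some choice of the signs. It is determined by $(\eta_i^\pm)_{i\in\ha}$, and $\P(E_\alpha)\le2^{3|\alpha|}\P(D_\alpha\ne0)$. So Lemma~\ref{l.cover} applies, with constants independent of $r_0$. Call a cell \emph{spoiled} if it meets $\ha$ for some $\alpha$ for which $E_\alpha$ occurs. A given block has more than $LM^{-19}/4$ spoiled cells with probability at most
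$$\exp\big(Ce^{-r_0}L-\theta LM^{-19}/12\big).$$
Fix $r_0$ so large that this is negligible.

Let $\nu=\lfloor cL\rfloor$, where $c\le M^{-19}/4$ is small enough for the upper bound on $\Cov\beta_b$ in (b). The lower bound holds because $q_{b,1},q_{b,2}$ are bounded, linearly independent integer vectors. Call block $b$ \emph{successful} if, for $i=1,2$, it has at least $\nu$ unspoiled cells with $\Delta_Q=q_{b,i}$. In that case select the first $\nu$ cells of each kind, let $s_{b,i}$ be the sum of their signs, and put $U_b^\circ=U_b-\beta_b$. Otherwise form $\beta_b$ from new independent signs and put $U_b^\circ=U_b$. This gives (a).

The selection depends only on $\eta^\pm$. Changing the sign of an unspoiled cell $Q\subset\J_b$ from $-1$ to $1$ adds $\Delta_Q$ to $U_b$ and changes no other $U_{b'}$, whatever the other signs are. So, given $\eta^\pm$, the vector $U^\circ$ is a function of the unselected signs, while $\beta$ is independent of those signs and has the law in (b). Hence $U^\circ$ and $\beta$ are independent. Finally, $U^\circ_{b'}$ is a function of the variables $\eta_i^\pm,\epsilon_Q$ located in $\Lambda_{b'}$, which gives (c).
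\end{proof}

\section{Proof of Proposition~\ref{p.block}}\label{s.flow}
By \cite{KMT}, the first $N$ partial sums of fair signs can be coupled with those of standard Gaussians so that the largest difference exceeds $C\log N+x$ with probability $O(e^{-cx})$. Apply this separately to the signs attached to each of the $O(1)$ possible vectors $q_{b,i}$. We obtain a Gaussian vector $\beta'$ with the covariance of $\beta$, such that $(\beta,\beta')$ is independent of $U^\circ$ and $\P(\|\beta-\beta'\|_*>C\kappa)\lesssim1/R$.

Let $\mathsf S=\operatorname{diag}(\mathsf S_b)$, let $\Gamma^\circ\sim N(0,\mathsf S-\Cov\beta)$ be independent of everything else, and put
$$U^a=aU^\circ+\sqrt{1-a^2}\,\Gamma^\circ+\beta',\qquad0\le a\le1 .$$
The vector $U^0$ has the law of $\Gamma$, and $U^1=U^\circ+\beta'$. By Lemma~\ref{l.bern}(a) and the gluing of couplings, it suffices to couple the laws of $U^0$ and $U^1$ within $C\kappa$ in the norm $\|\cdot\|_*$, outside probability $O(1/R)$.

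Write $\beta'$ as the sum of $G\sim N(0,\sigma^2L\,\Id)$ and an independent Gaussian vector. Let $G'$ be a new independent copy of $G$, and set $Z=(G+iG')/(\sigma^2L)$. For every polynomial $p$ and every bounded $F$ with bounded derivatives, Gaussian integration by parts gives
\begin{equation}\label{e.wick}
\E[p(\partial)F(y+G)]=\E[p(Z)F(y+G)].
\end{equation}
(For $p(z)=e^{u\cdot z}$ both sides equal $\E F(y+u+G)$; differentiate in $u$.) We also have
\begin{equation}\label{e.Z}
\E\exp(\sigma^2L|Z|_\infty^2/4)\lesssim R .
\end{equation}

\subsection{A polynomial substitute for the cumulant generating function}
Decrease $\varepsilon$ so that each $\varphi_b^\beta(z_b)=\log\E e^{z_b\cdot\beta_b}$ is analytic and $O(L)$ for $|z_b|_\infty<\varepsilon$. Put $\varepsilon_1=\varepsilon/8$ and $m=\lfloor\sigma^2\varepsilon_1^2L/8\rfloor$. Let $\Phi_k$ be the homogeneous part of degree $k$ of $\sum_b(\varphi_b-\varphi_b^\beta)$, and let
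$$\Phi(z)=\tfrac12\,z\cdot(\Cov U-\Cov\beta)z+\sum_{k=3}^m\Phi_k(z).$$
Write $|z|_b=\max_{|b'-b|\le1}|z_{b'}|_\infty$. By Lemma~\ref{l.lap}(a) and Cauchy's estimates,
$$|\nabla_b\Phi_k(z)|\lesssim L\,4^{-k}(|z|_b/\varepsilon_1)^{k-1},$$
and $\nabla_b(\varphi-\varphi_b^\beta-\Phi)$ is negligible for $|z|_\infty\le\varepsilon_1$. Since $\max(1,u)^m\le e^{mu^2}$,
\begin{equation}\label{e.Phi}
\sum_{k=3}^mk\,|\nabla_b\Phi_k(z)|\lesssim
\begin{cases}L|z|_b^2&\text{if }|z|_b\le\varepsilon_1,\\ L\exp(\sigma^2L|z|_b^2/8)&\text{for all }z.\end{cases}
\end{equation}
The second bound also holds for $\nabla_b\Phi$, which depends only on $z_{b-1},z_b,z_{b+1}$.

\begin{lemma}\label{l.score}
The vector $\rho_a=\E[U^\circ-\nabla\Phi(aZ)\mid U^a]$ has negligible $L^1$ norm, uniformly in $a$.
\end{lemma}
\begin{proof}
Fix $b$, and let $H$ be a function of $(U^\circ_{b'})_{b'\notin\W}$ with $|H|\le1$. By Lemma~\ref{l.bern}(c), Lemma~\ref{l.lap}(b) applies to it. Replacing $U$ there by $U^\circ+\beta$ costs a negligible error. By independence we can then factor out $\E e^{it\cdot\beta}\ge e^{-CL|t|^2}$, and $\beta_b$ is replaced by $\nabla\varphi_b^\beta(it_b)$. So there is a constant $\varepsilon_2>0$ such that
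\begin{equation}\label{e.key}
\E\big[H\,(U_b^\circ-\nabla_b\Phi(it))\,e^{it\cdot U^\circ}\big]\ \text{ is negligible}
\end{equation}
for all real $t$ supported on $\W$ with $|t|\le\varepsilon_2$.

We must bound $\E[(U_b^\circ-\nabla_b\Phi(aZ))F(U^a)]$ for measurable $F$ with $|F|\le1$. Condition on all the Gaussian variables except the coordinates $G_\W,G'_\W$. Then $F(U^a)=H_y$ at $y=aU^\circ_\W+G_\W$, where each $H_y$ is a function as above. Since $|U^\circ_\W|\lesssim L^2$, the event $|y|>L^3$ contributes a negligible amount, by Cauchy--Schwarz, \eqref{e.Z} and \eqref{e.Phi}. By \eqref{e.wick} and Fourier inversion in dimension $d=2|\W|\le10$, the rest equals
$$\frac1{(2\pi)^d}\int_{|y|\le L^3}\int_{\R^d}e^{-it\cdot y-\sigma^2L|t|^2/2}\,\E\big[H_y\,(U_b^\circ-\nabla_b\Phi(iat))\,e^{iat\cdot U^\circ}\big]\,dt\,dy .$$
The region $|t|\le\varepsilon_2$ is negligible by \eqref{e.key}, and the region $|t|>\varepsilon_2$ by \eqref{e.Phi}.
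\end{proof}

\subsection{The choice of the velocity field}
For $F\in C_c^\infty$, Gaussian integration by parts in $\Gamma^\circ$ and \eqref{e.wick} give
\begin{equation}\label{e.der}
\frac d{da}\E F(U^a)=\E[\rho_a\cdot\nabla F(U^a)]+\E[Q_a(\partial)F(U^a)],
\end{equation}
where
$$Q_a(z)=z\cdot\nabla\Phi(az)-a\,z\cdot(\mathsf S-\Cov\beta)z=a\,z\cdot(\Cov U-\mathsf S)z+\sum_{k=3}^mka^{k-1}\Phi_k(z).$$

\begin{lemma}\label{l.vel}
There is a polynomial map $V_a$ with $Q_a(z)=z\cdot V_a(z)$ such that, uniformly in $a$,
$$\E\exp\big(c\|V_a(Z)\|_*1_{|Z|_\infty\le\varepsilon_1}\big)\le R^C,$$
and $\E\|V_a(Z)\|_*1_{|Z|_\infty>\varepsilon_1}$ is negligible.
\end{lemma}
\begin{proof}
\emph{The quadratic part.} Let $\mathsf C_b=\E U_bU_{b+1}^{T}$, which is $O(1)$ by \eqref{e.cov}. Let $\mathsf E_b$ be the symmetric part of $\sum_{b'}\Cov(U_b,U_{b'})-\mathsf S_b$. Expanding the covariances in pairs $(\alpha,\alpha')$ and using \eqref{e.omit}, we get $\sum_b|\mathsf E_b|\lesssim1$. Put $w_b=\mathsf C_b^Tz_b-\mathsf C_bz_{b+1}$ for $0<b<R$, and $w_0=w_R=0$. Then
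\begin{align*}
z\cdot(\Cov U-\mathsf S)z&=\sum_b(z_{b+1}-z_b)\cdot w_b+\sum_bz_b\cdot\mathsf E_bz_b\\
&=\sum_bz_b\cdot(w_{b-1}-w_b+\mathsf E_bz_b).
\end{align*}
This is $z\cdot V'(z)$ for a linear map $V'$ with $\|V'(z)\|_*\lesssim|z|_\infty$.

\emph{The higher-order part} $Q=\sum_{k=3}^mka^{k-1}\Phi_k$. For $0\le l\le\kappa$ divide $\{1,\dots,R\}$ into consecutive \emph{groups} of size $2^l$. Let $z_I$ be the average of $z$ over a group $I$, and let $\Pi_l$ replace $z$ by these averages. Put $\Pi_{\kappa+1}=0$. The $\Pi_l$ are symmetric, and $Q(z)=\sum_l(Q(\Pi_lz)-Q(\Pi_{l+1}z))$. Hence $Q(z)=z\cdot V''(z)$ with
$$V''(z)=\sum_{l=0}^\kappa(\Pi_l-\Pi_{l+1})\int_0^1\nabla Q\big(\theta\Pi_lz+(1-\theta)\Pi_{l+1}z\big)\,d\theta .$$
Fix $b_0$. For $l<\kappa$, a vector $(\Pi_l-\Pi_{l+1})u$ has sum zero on every group of size $2^{l+1}$. Its partial sum up to $b_0$ is therefore at most $2\sum_{b\in J}|u_b|$, where $J$ is the group of that size containing $b_0$. For $l=\kappa$ the same holds with $J=\{1,\dots,R\}$. Let $\mathcal I_l$ consist of the groups of size $2^l$ inside $J$ and its two neighbours; there are at most six. If $|z|_\infty\le\varepsilon_1$, then \eqref{e.Phi} gives
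$$\Big|\sum_{b\le b_0}V''_b(z)\Big|\lesssim\sum_{l=0}^\kappa\sum_{I\in\mathcal I_l}L|I|\,|z_I|^2 .$$
At $z=Z$ the right side is a sum of squares of $O(\kappa)$ centred jointly Gaussian variables. There are $O(1)$ of them for each $l$, and the covariances between levels $l$ and $l'$ are $O(2^{-|l-l'|/2})$. Their covariance matrix thus has bounded operator norm. It follows that a small multiple of the sum has exponential moment at most $C^\kappa$. Taking the maximum over $b_0$ costs a factor $R$. This proves the first claim for $V_a=aV'+V''$.

By \eqref{e.Phi}, $\|V_a(z)\|_*\lesssim R^C\exp(\sigma^2L|z|_\infty^2/8)$ for all $z$. The second claim follows from this and \eqref{e.Z}.
\end{proof}

\subsection{Integration of the velocity field}
Let $\mu_a$ be the law of $U^a$, and define $v_a$ by
$$v_a(U^a)=\operatorname{Re}\big(\rho_a+\E[V_a(Z)\mid U^a]\big).$$
Because of the Gaussian component $G$, the function $v_a(y)$ can be taken continuous in $(a,y)$. By \eqref{e.der}, \eqref{e.wick} and the last two lemmas,
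$$\partial_a\mu_a+\operatorname{div}(v_a\mu_a)=0,\qquad\int_0^1\!\!\int|v_a|\,d\mu_a\,da<\infty .$$
For a weakly continuous family of probability measures with these two properties, the superposition principle \cite[Theorem 3.4]{AC} provides a random absolutely continuous path $(y_a)$ such that $y_a$ has law $\mu_a$ and $\dot y_a=v_a(y_a)$. Thus
$$\|y_1-y_0\|_*\le\int_0^1\|v_a(y_a)\|_*\,da .$$
Split $v_a$ into the part coming from $V_a(Z)1_{|Z|_\infty\le\varepsilon_1}$ and the rest. By Jensen's inequality and Lemmas~\ref{l.score} and~\ref{l.vel}, the integral is at most $\Theta+\Theta'$, where $\E e^{c\Theta}\le R^C$ and $\E\Theta'$ is negligible. Choose $A$ to be a large multiple of $M$. Markov's inequality gives $\P(\|y_1-y_0\|_*>C\kappa)\lesssim1/R$, which proves Proposition~\ref{p.block}. \qed

\section{Proof of Lemma~\ref{l.four}}\label{s.four}
Expansions of this kind were obtained by an Edgeworth method in \cite{ANW}. We use Lindeberg's replacement in a slowly growing dimension. Let $x=j$ be large and $|i-j|\le u:=(\log x)^{2/3}$. Fix a coordinate $X$ of $X_j$ and a coordinate $X'$ of $X_i$. We take $X$ to be the first coordinate; the other case only multiplies the sequences below by $(-1)^k$. For Gaussian coefficients the lemma holds by stationarity, since the off-diagonal covariances equal $\gamma(i+j+1)$. So it suffices to compare $\E X$ and $\E XX'$ with their Gaussian values.

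\subsection{Reduction to finite dimension}
Put $d=\lfloor\log x/\sqrt{\log\log x}\rfloor$, so that $C^d=x^{o(1)}$. Put $\lambda=\pm i/j$, with the sign of the function whose zeros $X'$ counts. Let $\mathcal V\subset\ell^2$ be the space of real sequences
$$v(k)=a_k(x)\big(p_1(k)+\lambda^kp_2(k)\big),$$
where $p_1,p_2$ are polynomials of degree less than $d$. Its dimension $p$ is at most $2d$. Let $v_k\in\R^p$ list the $k$th entries of an orthonormal basis of $\mathcal V$. Put $\zeta=\sum\xi_kv_k$ and $g=\sum g_kv_k$, with new independent standard Gaussians $g_k$. Then $g\sim N(0,\Id)$.

We have $a_k(x+w)=a_k(x)(1+w/x)^ke^{-xw-w^2/2}$. So the Taylor polynomials of degree less than $d$ of $f^+(j+\cdot)$ and $f^\pm(i+\cdot)$ are linear functions $q_\zeta,\widetilde q_\zeta$ of $\zeta$. To study $\E X$, let $F(y)$ be the number of zeros of $q_y$ in $[0,1)$. To study $\E XX'$, multiply it by the corresponding number for $\widetilde q_y$. In both cases $F$ is even and $0\le F\le d^2$.

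By \eqref{e.basic} and Cauchy's formula, the $l$th Taylor coefficient has $L^2$ norm at most $(e/\sqrt l)^l$. The truncation error in $C^1[0,1]$ is therefore smaller in $L^2$ than any power of $1/x$. Let $\tau=x^{-50}$. Lemma~\ref{l.stab} with $\delta=x^{-5}$ and Lemma~\ref{l.loc}(b) show that $\E F(\zeta+\tau g)$ equals $\E X$, respectively $\E XX'$, up to $O(x^{-2})$. For Gaussian coefficients this quantity is $\Psi(0)$, where
$$\Psi(y)=\E F\big(y+\sqrt{1+\tau^2}\,g\big).$$

\subsection{Two properties of $\mathcal V$}
We claim that
\begin{equation}\label{e.V}
\max_k|v_k|^2\le x^{-1+o(1)},\qquad|\E e^{it\cdot\zeta}|\le e^{-\min(|t|^2,\,x^{1/3})/4}\quad(|t|\le x^{60}).
\end{equation}
Let $v(k)=t\cdot v_k$, so that $v\in\mathcal V$ has norm $|t|$. If $\mathsf T$ is the shift by an integer $h\ne0$, then $(1-\mathsf T)^d(1-\lambda^{-h}\mathsf T)^d$ annihilates $v(k)/a_k(x)$. Hence, whenever $k+2dh\ge0$,
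\begin{equation}\label{e.rec}
|v(k)|\le4^de^{Cud|h|/x}\max_{1\le l\le2d}\frac{a_k(x)}{a_{k+lh}(x)}\,|v(k+lh)| .
\end{equation}
First let $h$ point from $k$ towards $x^2$, with $|h|\le x/(2d)$. The ratios in \eqref{e.rec} are then $O(1)$. Square and sum over $h$. Each index occurs at most $2d$ times, so $v(k)^2\le x^{-1+o(1)}|t|^2$. This is the first claim.

Next let $s=|k-x^2|\ge x^{3/2}$, and let $h$ point towards $x^2$ with $|h|=\lfloor s/(4d)\rfloor$. The ratios are at most $e^{-cs/(d\sqrt x)}$, so $|v(k)|\le c_0$ when $|t|\le x^{60}$. If $|v(k)|\le c_0$ for every $k$, the characteristic function is at most $e^{-|t|^2/4}$. Otherwise the last index $k_*$ with $|v(k_*)|>c_0$ satisfies $|k_*-x^2|<x^{3/2}$. Apply \eqref{e.rec} at $k_*$ with $1\le h\le\sqrt x/d$, where the ratios are again $O(1)$. This gives $\sum_{k>k_*}v(k)^2\ge x^{1/2-o(1)}$, and the second claim follows.

\subsection{Smoothing}
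Let $T=x^{1/1000}$ and $\psi(y)=\prod_{l\le p}T\psi_0(Ty_l)$. Here $\psi_0$ is an even Schwartz function whose Fourier transform takes values in $[0,1]$ and equals $1$ on $[-1,1]$. Let $\widetilde F$ be the convolution of $F$ with $\psi$ and with the density of $\tau g$. Then $\widetilde F$ is even, and its derivatives of order at most $9$ along unit vectors are $O(x^{0.01})$.

Let $\mu$ be the density of $\zeta+\tau g$. By \eqref{e.V} and Fourier inversion, $|\mu-\mu*\psi|\le(C/\tau)^pe^{-T^2/4}$. Integrate this over $[-x^{10},x^{10}]^p$, and outside this cube use the second moments of $\mu$ and $\mu*|\psi|$. We obtain
$$\E F(\zeta+\tau g)=\E\widetilde F(\zeta)+O(x^{-2}).$$
Convolution with $T\psi_0(T\,\cdot)$ changes a one-dimensional Gaussian density of variance $1+\tau^2$, and each of its derivatives, by less than any power of $1/T$ in $L^1$. Hence $\E\widetilde F(y+g)-\Psi(y)$ and its derivatives of order at most $6$ along unit vectors are $O(x^{-2})$, uniformly in $y$.

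\subsection{Replacement}
We will use bounds of the form
\begin{equation}\label{e.omega}
|\partial_{v_k}^l\Psi(sv_k)|\lesssim C_F\,\omega_k^l(1+|s|\omega_k)\quad(0\le l\le4),\qquad|\partial_{v_k}^3\partial_{v_{k'}}^3\Psi(0)|\lesssim C_F\,\omega_k^3\omega_{k'}^3 .
\end{equation}
Differentiating the Gaussian density shows that they hold with $C_F=d^2$ and $\omega_k=|v_k|$. In the case of $\E X$ we can do better. By Rice's formula,
$$\Psi(y)=\int_0^1\!\int_\R|s|\,\phi_w\big(-q_y(w),\,s-q_y'(w)\big)\,ds\,dw,$$
where $\phi_w$ is a centred planar Gaussian density with covariance $\Id+o(1)$. The inner integral and its derivatives in $(q_y(w),q_y'(w))$ are $O(1+|q_y'(w)|)$. Also $q_{v_k}$ is the Taylor polynomial of $a_k(x+\cdot)$. So in this case \eqref{e.omega} holds with $C_F=1$ and $\omega_k=\max_{|w|\le2}|a_k(x+w)|$. By \eqref{e.basic}, these satisfy $\sum\omega_k^2\lesssim1$ and $\omega_k\lesssim x^{-1/2}$.

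Call a sum $\sum\theta_kv_k$ a \emph{hybrid} if each $\theta_k$ is $\xi_k$ or $g_k$, except for at most two that are $0$. By \eqref{e.V}, $\sum|v_k|^3\le x^{-1/2+o(1)}$ and $\sum|v_k|^4\le x^{-1+o(1)}$. Let $H$ be a derivative of $\widetilde F$ of order at most $6$ along unit vectors. Replacing the variables one at a time, with a third-order Taylor remainder, gives for every hybrid $\zeta'$ and every $y$
\begin{equation}\label{e.hyb}
\E H(y+\zeta')=\E H(y+g)+O(x^{-0.45}).
\end{equation}
Put $h_k(s)=\E\widetilde F(\sum_{l<k}\xi_lv_l+sv_k+\sum_{l>k}g_lv_l)$, so that
$$\E\widetilde F(\zeta)-\E\widetilde F(g)=\sum_k\big(\E h_k(\xi_k)-\E h_k(g_k)\big).$$
By \eqref{e.hyb}, the fourth derivative of $h_k(s)-\Psi(sv_k)$ is $O(x^{-0.45}|v_k|^4)$. By \eqref{e.omega}, $\Psi(sv_k)$ differs from its cubic Taylor polynomial by $O(C_Fs^4\omega_k^4)$; when $|s|\omega_k>1$, bound each term separately. Since the first two moments of $\xi_k$ and $g_k$ agree,
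$$|\E h_k(\xi_k)-\E h_k(g_k)|\lesssim|h_k'''(0)|+C_F\omega_k^4+x^{-0.45}|v_k|^4 .$$
To estimate $h_k'''(0)$, replace $\xi_l$ by $g_l$ for $l<k$, now with a fourth-order remainder, and apply \eqref{e.hyb} to the cubic terms. Then restore the missing summand $g_kv_k$. Since $\E\partial_{v_k}^3\widetilde F(g)=0$ by evenness, we find
$$h_k'''(0)=\frac{\E\xi_0^3}6\sum_{l<k}\partial_{v_l}^3\partial_{v_k}^3\Psi(0)+O(x^{-0.9}|v_k|^3).$$
Summing over $k$ and using \eqref{e.omega},
$$|\E F(\zeta+\tau g)-\Psi(0)|\lesssim C_F\sum_k\omega_k^4+C_F\Big(\sum_k\omega_k^3\Big)^2+x^{-1.3}.$$
The right side is $O(1/x)$ in the case of $\E X$ and $O(x^{-1+o(1)})$ in the case of $\E XX'$. This proves Lemma~\ref{l.four}. \qed

\end{document}
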